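# The capillary drop for every $s>3$ from one energy estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shao proved that the spherical capillary water waves equation is locally well-posed for small data in $H^{s+1/2}\times H^s$, $s>3$, using a paradifferential calculus on $\mathrm{SU}(2)$. We give a short proof with no pseudodifferential or paradifferential calculus. It uses a single energy estimate, in $H^1\times H^{1/2}$. Symplectic duality, interpolation and differentiation in time give all the other levels. Separately, we give short proofs of operator versions of Shao's paralinearization and symmetrization theorems.

## 1. Introduction

### 1.1 The theorem

Let $\langle\cdot,\cdot\rangle$ be the scalar product of $L^2(\mathbb S^2)$. If $f=\sum f_n$ is the expansion in spherical harmonics, the $H^r$ norm is $\|f\|_r^2=\sum(1+n)^{2r}\|f_n\|_{L^2}^2$. Put $X^r=H^{r+1/2}\times H^r$, with norm $|\cdot|_r$. Let $\Pi$ be the projection onto degrees $0$ and $1$.

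The drop $\Omega$ has boundary $\Sigma=\{\rho(x)x:x\in\mathbb S^2\}$, where $\rho=1+\zeta$. Its outer normal is $\nu$ and its mean curvature is $\kappa$, with $\kappa=2$ on the unit sphere. The velocity potential, written $\Phi(R,x)$ in polar coordinates, is harmonic in $\Omega$ with boundary value $\phi$. At $R=\rho$, put $b=\partial_R\Phi$ and $v=\rho^{-2}\nabla_x\Phi$. The equations of motion are

$$\zeta_t=D\phi:=b-v\cdot\nabla\zeta,\qquad \phi_t=b\,D\phi-\tfrac12b^2-\tfrac12\rho^2|v|^2+2-\kappa. \tag{1}$$

Here $D=D[\zeta]$ is the Dirichlet–Neumann operator. Since $\nabla\phi=\rho^2v+b\nabla\zeta$,

$$b=\frac{\rho^2D\phi+\nabla\zeta\cdot\nabla\phi}{\rho^2+|\nabla\zeta|^2},\qquad v=\frac{\nabla\phi-b\nabla\zeta}{\rho^2}. \tag{2}$$

Substituting (2) in (1) gives system (EQ) of [S]. The capillary pressure term, written $H(\zeta)+p_e$ there, is $2-\kappa$.

**Theorem A.** *Let $s>3$ be real and let $T>0$. If $|(\zeta_0,\phi_0)|_s$ is small enough, then (1) has a unique solution*
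$$(\zeta,\phi)\in C([0,T];X^s)\cap C^1([0,T];X^{s-3/2})$$
*with these data. The solution depends continuously on the data, from $X^s$ to $C([0,T];X^s)$.*

This contains [S, Theorem 1.3] and adds continuous dependence.

### 1.2 Previous work

Beyer–Günther [BG] proved local well-posedness for the drop at higher regularity. Coutand–Shkoller [CS] did so with vorticity.

The range $s>3$ is due to Alazard–Burq–Zuily [ABZ] for graphs over the plane, and to Shao [S] for the drop. Shao's is the only proof I know for the drop in this whole range. He lifts (1) to $\mathrm{SU}(2)$ and applies a calculus of matrix-valued symbols developed in a companion paper. He paralinearizes $D$ by factoring the Laplacian, as in [AM], and symmetrizes the system using subprincipal symbols. He then concludes with estimates from [ABZ].

The alternative is the abstract method of Kato [K, HKM]. Shatah–Zeng [SZ] recently developed it for a class of equations that includes capillary waves. Their framework uses the discrete scale $\operatorname{Dom}(A^k)$, $k\ge2$, where $A$ is the linearized operator. Starting from the energy space of the drop, that scale gives $s=\frac72,5,\frac{13}2,\dots$

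### 1.3 What is new

The linearized flow is bounded on the energy space $X^{1/2}$. It preserves the symplectic form, so it is also bounded on the symplectic dual $X^{-1}$, and hence on every space in between. The interval $[-1,\frac12]$ has length $\frac32$, which is exactly the order of the equation. Kato's steps of size $\frac32$ therefore reach every real exponent.

As a result, no fractional derivative is ever commuted with the equation, and no symbol is computed. The complete proof of Theorem A is in §§2–4.

Sections 5 and 6 are not needed for Theorem A. They prove operator versions of [S, Theorems 1.1 and 1.2]. There, paralinearization follows from analyticity and rotation invariance, and a Rellich identity replaces the subprincipal symbols. I do not rederive Shao's explicit symbol expansions on $\mathrm{SU}(2)$.

Several ingredients are known, and are reproved here:

- The Hamiltonian structure goes back to Zakharov; see [BG, BJL1] for the drop.
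- The flattening in Lemma 1 is that of [BJL2].
- Lemma 2 is Lannes' shape derivative formula [L, BJL1], written with Alinhac's good unknown.
- Steps 1 and 3 in §3, and §4, follow Kato's method; compare [SZ].
- Transposition followed by interpolation is classical for linear equations [LM].

### 1.4 Standard facts

Besides Sobolev embedding and the inverse function theorem, we use the following textbook facts [LM, P, RS]. Let $\mathbb B$ be the unit ball.

**(F1) Products.** On $\mathbb S^2$ ($d=2$) or $\mathbb B$ ($d=3$), we have $H^{r_1}\cdot H^{r_2}\subset H^r$ if $0\le r\le\min(r_1,r_2)$ and $r<r_1+r_2-d/2$. In particular $H^r$ is an algebra for $r>d/2$. On $\mathbb S^2$, if $r_1>1$, then $H^{r_1}$ acts on $H^r$ for $|r|\le r_1$.

**(F2) Traces.** For $r>0$ the trace maps $H^{r+1/2}(\mathbb B)$ to $H^r$. For $r>1$ the map $f\mapsto(f,\partial_Rf)|_{\mathbb S^2}$ is onto $H^r\times H^{r-1}$. For $r\ge\frac32$ the map $f\mapsto(\Delta f,f|_{\mathbb S^2})$ is an isomorphism $H^{r+1/2}(\mathbb B)\to H^{r-3/2}(\mathbb B)\times H^r$. We write $\hat f$ for the harmonic extension to $\mathbb B$.

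**(F3) Interpolation.** The spaces $H^r$ form an interpolation scale. In particular, by duality, a symmetric operator bounded $H^{r_1}\to H^{r_1-\alpha}$ is bounded $H^r\to H^{r-\alpha}$ for $\alpha-r_1\le r\le r_1$, with no larger norm.

**(F4) Lumer–Phillips.** Let $A$ be densely defined on a Hilbert space, with $|(Az,z)|\le C\|z\|^2$. If both $\lambda\pm A$ are onto for some $\lambda>C$, then $A$ generates a strongly continuous group with $\|e^{tA}\|\le e^{C|t|}$.

Throughout, $s>3$ is fixed and $\sigma=s-\frac32>\frac32$.

## 2. The vector field and its derivative

In §§2–4 we use the canonical variables $u=(m,\phi)$, where $m=(\rho^3-1)/3$. The map $\zeta\mapsto m$ is an analytic diffeomorphism near $0$ in each algebra $H^r$, $r>1$. Put $G=\rho^2D$ and $\beta=\rho^{-2}b$. Then (1) becomes $u_t=F(u)$, where

$$F_1=G\phi=\rho^4\beta-v\cdot\nabla m,\qquad F_2=\beta F_1-\tfrac12\rho^4\beta^2-\tfrac12\rho^2|v|^2+2-\kappa. \tag{3}$$

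The area density of $\Sigma$ is $W(m,\nabla m)$, where $W(m,\xi)=(\rho^4+\rho^{-2}|\xi|^2)^{1/2}$, and $G\phi=W\partial_\nu\Phi$. The first variation of area gives $\kappa=W_m-\operatorname{div}W_\xi$. The derivative of $\kappa$ with respect to $m$ is therefore the symmetric operator

$$L\eta=-\operatorname{div}(M\nabla\eta)+a\eta,\qquad M=W_{\xi\xi},\quad a=W_{mm}-\operatorname{div}W_{m\xi}.$$

At $u=0$, the operators $G$ and $L=-\Delta-2$ act on degree $n$ as $n$ and $(n-1)(n+2)$.

**Lemma 1.** *Let $r>\frac32$. The maps*
$$u\mapsto G\in\mathcal L(H^r,H^{r-1}),\qquad u\mapsto(b,\beta,v)\in H^{r-1},\qquad u\mapsto F(u)\in X^{r-3/2}$$
*are analytic near $0$ in $X^r$. The operator $G$ is symmetric.*

*Proof.* The map $\Theta(x)=(1+\hat\zeta(x))x$ is close to the identity in $H^{r+1}(\mathbb B)\subset C^1$, so it is a diffeomorphism onto $\Omega$. The function $\Psi=\Phi\circ\Theta$ solves
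$$\operatorname{div}(P\nabla\Psi)=0,\quad \Psi|_{\mathbb S^2}=\phi,\qquad P=(\det\Theta')\,(\Theta')^{-1}(\Theta')^{-\top}.$$
The matrix $P$ depends analytically on $u$ in the algebra $H^r(\mathbb B)$, and equals $I$ at $u=0$. By (F1), (F2) and a Neumann series, the solution operator $H^r\to H^{r+1/2}(\mathbb B)$ is analytic in $u$. So is $G\phi=x\cdot P\nabla\Psi|_{\mathbb S^2}$. Symmetry follows from Green's formula

$$\langle G\phi,g\rangle=\int_{\mathbb B}P\nabla\Psi\cdot\nabla g,\qquad g\in H^1(\mathbb B). \tag{4}$$

The other claims follow from (2) and (3). Indeed, $\nabla m$ lies in the algebra $H^{r-1/2}$, and $H^{r-1}\cdot H^{r-1}\subset H^{r-3/2}$. ∎

For the rest of this section, $u\in X^s$ and $\varepsilon=|u|_s$ is small.

**Lemma 2.** *Let $z=(\eta,\psi)$ be smooth and put $w=\psi-\beta\eta$. Then $F'(u)z=(\dot F_1,\dot F_2)$ satisfies*

$$\dot F_1=Gw-\operatorname{div}(\eta v),\qquad \dot F_2-\beta\dot F_1=-v\cdot\nabla w-(L+c)\eta, \tag{5}$$

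*where $c=v\cdot\nabla\beta+2\rho\beta^2-\rho^{-1}|v|^2\in H^{s-2}$.*

*Proof.* A dot denotes the derivative in the direction $z$, so $\dot\rho=\rho^{-2}\eta$. Since $H^{s+1/2}(\mathbb B)\subset C^2$, the potential $\Phi=\Psi\circ\Theta^{-1}$ is $C^2$ up to the boundary, jointly with the parameter of variation. Its variation $\dot\Phi$ at a fixed point of space is harmonic, with boundary value $\psi-b\dot\rho=w$.

Differentiate $F_1=(R^2\Phi_R-\nabla\rho\cdot\nabla_x\Phi)|_{R=\rho}$ and use Laplace's equation $(R^2\Phi_R)_R=-\Delta_x\Phi$. This gives
$$\dot F_1=Gw-\dot\rho\,(\Delta_x\Phi+\nabla\rho\cdot\nabla_x\Phi_R)-\nabla\dot\rho\cdot\nabla_x\Phi=Gw-\operatorname{div}(\dot\rho\,\rho^2v).$$
Next, (3) gives
$$\dot F_2-\beta\dot F_1=-v\cdot(\dot\beta\nabla m+\rho^2\dot v)-(2\rho^3\beta^2+\rho|v|^2)\dot\rho-L\eta.$$
Differentiating $\nabla\phi=\rho^2v+\beta\nabla m$ gives $\dot\beta\nabla m+\rho^2\dot v=\nabla w+\eta\nabla\beta-2\rho\dot\rho\,v$. Substituting this proves (5). ∎

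The symplectic form $\omega(z,\tilde z)=\langle\eta,\tilde\psi\rangle-\langle\psi,\tilde\eta\rangle$ identifies $X^{-1/2-r}$ with the dual of $X^r$. For $A=F'(u)$, (5) gives
$$\omega(Az,\tilde z)=\langle Gw,\tilde w\rangle+\langle\eta,v\cdot\nabla\tilde w\rangle+\langle\tilde\eta,v\cdot\nabla w\rangle+\langle(L+c)\eta,\tilde\eta\rangle.$$
This is symmetric in $z$ and $\tilde z$. Hence

$$\omega(Az,\tilde z)+\omega(z,A\tilde z)=0. \tag{6}$$

Define the energy form
$$E_u(z,\tilde z)=\langle(L+3\Pi)\eta,\tilde\eta\rangle+\langle(G+\Pi)w,\tilde w\rangle.$$

**Lemma 3.** *The form $E_u$ is a scalar product on $X^{1/2}$, uniformly equivalent to the usual one. It is Lipschitz in $u$ for the $X^\sigma$ norm. Moreover*
$$|E_u(F'(u)z,z)|\le C|z|_{1/2}^2\qquad(z\in X^2).$$

*Proof.* The following three operators are analytic in $u\in X^\sigma$:

- $G:H^{1/2}\to H^{-1/2}$, by Lemma 1 and (F3).
- $L:H^1\to H^{-1}$, by (F3), because $M\in H^{\sigma-1/2}$ and $a\in L^2$ give $L:H^2\to L^2$.
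- Multiplication by $\beta$ from $H^1$ to $H^{1/2}$, by (F1), because $\beta\in H^{\sigma-1}$ and $\sigma-1>\frac12$.

Since $E_0$ is coercive, the first two claims follow.

Let $N$ be a symmetric $C^1$ tensor and $V$ a $C^1$ vector field, either on $\mathbb S^2$, or on $\mathbb B$ with $V$ tangent to the boundary. Then
$$N\nabla f\cdot\nabla(V\cdot\nabla f)=\tfrac12V\cdot\nabla(N\nabla f\cdot\nabla f)+O\big(\|N\|_{C^1}\|V\|_{C^1}|\nabla f|^2\big).$$
After an integration by parts, the integral of the left side is $O(\|N\|_{C^1}\|V\|_{C^1}\|\nabla f\|_{L^2}^2)$.

Apply this to $(M,v)$ on $\mathbb S^2$, and through (4) to $(P,\hat v)$ on $\mathbb B$. All four are $C^1$ because $s>3$. We obtain

$$|\langle L\eta,v\cdot\nabla\eta\rangle|\le C\varepsilon\|\eta\|_1^2,\qquad |\langle Gw,v\cdot\nabla w\rangle|\le C\varepsilon\|w\|_{1/2}^2. \tag{7}$$

Now insert (5) in $E_u(F'(u)z,z)$, with $z$ smooth. The two terms $\pm\langle L\eta,Gw\rangle$ cancel. What remains is
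$$-\langle L\eta,\;v\cdot\nabla\eta+\eta\operatorname{div}v\rangle-\langle Gw,\;v\cdot\nabla w+c\eta\rangle,$$
plus terms containing the smoothing operator $\Pi$. All of these are $O(|z|_{1/2}^2)$, by (7) and because $\operatorname{div}v$ and $c$ lie in $H^{s-2}$, which acts on $H^1$. The estimate extends to $X^2$ by Lemma 1 with $r=2$. ∎

## 3. The linearized equation at every level

**Proposition 4.** *There is $\varepsilon_0>0$ with the following property. Suppose that on $[0,T]$*
$$|u(t)|_s\le\varepsilon_0,\qquad |u(t)-u(t')|_\sigma\le|t-t'|,$$
*and put $A(t)=F'(u(t))$. Let $r\in\{s-3,\sigma\}$, $z_0\in X^r$ and $f\in L^\infty(0,T;X^r)$. Then $z'=Az+f$, $z(0)=z_0$ has a unique solution in $C([0,T];X^r)$. It is*

$$z(t)=U(t,0)z_0+\int_0^tU(t,\tau)f(\tau)\,d\tau, \tag{8}$$

*where $U$ is strongly continuous and $\|U(t,\tau)\|_{\mathcal L(X^r)}\le C(s,T)$.*

*Proof.* Suppose an operator satisfies (6) and is bounded $X^\sigma\to X^{\sigma-3/2}$. By $\omega$-duality it is bounded $X^{1-\sigma}\to X^{-1/2-\sigma}$. By interpolation it is then bounded

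$$X^r\to X^{r-3/2}\qquad\text{for }1-\sigma\le r\le\sigma, \tag{9}$$

with no larger norm. So by Lemma 1, at each level (9), $A(t)$ is Lipschitz in $t$ and is within $C\varepsilon_0$ of $A_0=F'(0)$. Its derivative $F''(u)u'$ exists almost everywhere.

On degree $n$, for real $\lambda\ne0$,
$$(\lambda-A_0)^{-1}=\frac1{\lambda^2+n(n-1)(n+2)}\begin{pmatrix}\lambda&n\\-(n-1)(n+2)&\lambda\end{pmatrix}.$$
Thus $\lambda-A_0:X^r\to X^{r-3/2}$ is an isomorphism. For small $\varepsilon_0$, so is $S(t)=1-A(t)$ at each level (9).

**Step 1: the energy space.** Fix $u$. By Lemma 3 and (F4), the operator $F'(u)$ with domain $X^2$ generates a group on $(X^{1/2},E_u)$ of norm at most $e^{C|t|}$. Here we first fix $\lambda>C$, and then shrink $\varepsilon_0$ so that $\lambda\pm F'(u):X^2\to X^{1/2}$ are invertible.

Freeze $u(t)$ on $k$ intervals of length $T/k$ and compose the corresponding groups. Each change of the norm $E_u$ costs a factor $1+CT/k$, so the compositions are bounded uniformly in $k$. The frozen coefficients tend to $A(t)$ uniformly in $\mathcal L(X^{1/2},X^{-1})$.

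Take a weak limit. For each $\tau$ and each $z_0\in X^{1/2}$, we obtain a solution of $z'=Az$ on $[0,T]$ with $z(\tau)=z_0$ and $\sup|z|_{1/2}\le C|z_0|_{1/2}$.

**Step 2: duality and interpolation.** A solution bounded in $X^{1/2}$ is Lipschitz in $X^{-1}$ and weakly continuous in $X^{1/2}$. These two spaces are $\omega$-dual. So for two such solutions, $\omega(z,\tilde z)$ is Lipschitz in $t$, and its derivative vanishes almost everywhere by (6).

By Step 1, $\tilde z$ can take any value at any given time. It follows that solutions are unique. They define operators $U(t,\tau)$ on $X^{1/2}$ satisfying
$$\omega(U(t,\tau)z,\tilde z)=\omega(z,U(\tau,t)\tilde z).$$
Hence $U$ is bounded on $X^{-1}$, and by interpolation on $X^r$ for $-1\le r\le\frac12$.

Call $r$ *good* if $U$ is uniformly bounded and strongly continuous on $X^r$. Continuity in $t$ suffices, since $U(t,\tau)=U(t,0)U(\tau,0)^{-1}$. Every $r\in[-1,\frac12)$ is good: for data in the dense subspace $X^{1/2}$, continuity in $X^r$ follows by interpolation. If $r$ is good and lies in the range (9), then (8) solves $z'=Az+f$, by density and Fubini's theorem.

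**Step 3: gaining $\frac32$ derivatives.** Suppose $r$ is good and $\max(-1,1-\sigma)\le r\le\sigma-\frac32$. Let $z_0\in X^{r+3/2}$. Since $S'S^{-1}$ is bounded on $X^r$, Picard iteration in (8), started at time $\tau$, solves
$$y'=Ay+S'S^{-1}y,\qquad y(\tau)=S(\tau)z_0$$
in $C([0,T];X^r)$, with $\sup|y|_r\le C|z_0|_{r+3/2}$.

Then $z=S^{-1}y$ is continuous in $X^{r+3/2}\subset X^{1/2}$. Since $S(t)$ commutes with $A(t)$, we have $z'=S^{-1}Ay=Az$. So $z(t)=U(t,\tau)z_0$, and $r+\frac32$ is good.

Start from the unique $r_0\in[-1,\frac12)$ congruent to $\sigma$ modulo $\frac32$. Either $r_0=\sigma-\frac32>0$, or $\sigma\ge r_0+3\ge2$. In both cases $r_0\ge1-\sigma$. By induction, $s-3$ and $\sigma$ are good.

Finally, uniqueness in $C([0,T];X^{s-3})$ follows as in Step 2, by pairing with solutions in $X^\sigma$. ∎

## 4. Proof of Theorem A

**Change of unknown.** Put
$$K(u)=u-F(u),\qquad N(u)=F(u)-F'(u)u.$$
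We have $K(0)=0$ and $K'(0)=1-A_0$. By Lemma 1, $K$ is an analytic diffeomorphism near $0$, both from $X^s$ to $X^\sigma$ and from $X^\sigma$ to $X^{s-3}$. By local injectivity, the two inverses agree near $0$ in $X^\sigma$.

Let $y=K(u)$. Then $y'=K'(u)u'$, while $F'(u)y+N(u)=K'(u)F(u)$. So for small $u\in C([0,T];X^s)\cap C^1([0,T];X^\sigma)$, the equation $u'=F(u)$ is equivalent to

$$y'=F'(u)y+N(u),\qquad u=K^{-1}(y). \tag{10}$$

The map $N$ vanishes to second order at $0$. By Lemma 1, for $|y|_\sigma,|\tilde y|_\sigma\le\delta$ small,

$$\begin{gathered}|N(u)|_\sigma\le C\delta^2,\qquad |N(u)-N(\tilde u)|_{s-3}\le C\delta|y-\tilde y|_{s-3},\\ \|F'(u)-F'(\tilde u)\|_{X^\sigma\to X^{s-3}}\le C|y-\tilde y|_{s-3}.\end{gathered} \tag{11}$$

**Existence.** Let $\mathcal Y$ be the set of paths $y$ on $[0,T]$ with
$$|y(t)|_\sigma\le\delta,\qquad |y(t)-y(t')|_{s-3}\le\sqrt\delta\,|t-t'|.$$
It is complete for the distance $\sup_t|y-\tilde y|_{s-3}$, because balls of $X^\sigma$ are weakly compact. For small $\delta$ and $y\in\mathcal Y$, the path $u=K^{-1}(y)$ satisfies the hypotheses of Proposition 4. Let $\mathcal Ty$ be the solution $z$ of
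$$z'=F'(u)z+N(u),\qquad z(0)=K(u_0).$$
Choose $\delta$ small, and then $|u_0|_s$ small. Then
$$|z|_\sigma\le C(|u_0|_s+\delta^2)\le\delta/2,\qquad |z'|_{s-3}\le C\delta\le\sqrt\delta.$$
So $\mathcal T$ maps $\mathcal Y$ to itself.

The difference $\mathcal Ty-\mathcal T\tilde y$ solves the linear equation with zero data and source $(F'(u)-F'(\tilde u))\mathcal T\tilde y+N(u)-N(\tilde u)$. By (11) and Proposition 4,
$$\sup|\mathcal Ty-\mathcal T\tilde y|_{s-3}\le C\delta\,\sup|y-\tilde y|_{s-3}.$$
Thus $\mathcal T$ has a unique fixed point $y$. It is continuous in $X^\sigma$ by Proposition 4, and hence $C^1$ in $X^{s-3}$ by (10). So $u=K^{-1}(y)$ is a solution in the required class.

**Uniqueness.** Let $\tilde u$ be another solution in that class, not assumed small. Let $t_*$ be the last time up to which $\tilde u=u$, and suppose $t_*<T$. Since $|y|_\sigma\le\delta/2$, continuity and (10) show that $K(\tilde u)$ is a fixed point of $\mathcal T$ on a slightly longer interval. The contraction estimate holds on that interval too, which contradicts the choice of $t_*$.

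**Continuous dependence.** Let $u_k(0)\to u(0)$ in $X^s$. The contraction estimate gives $u_k\to u$ uniformly in $X^\sigma$. By (8), the propagators then satisfy $U_k\to U$ uniformly in $\mathcal L(X^\sigma,X^{s-3})$. They are bounded on $X^{s-3}$, so they converge uniformly on compact subsets of $X^{s-3}$.

The map $u\mapsto Y=K'(u)K(u)$ has derivative $(1-A_0)^2$ at $0$, so it is a local diffeomorphism $X^s\to X^{s-3}$. By (10),
$$Y'=F'(u)Y+N_2(u),\qquad N_2(u)=K'(u)N(u)-F''(u)[F(u),K(u)].$$
The map $N_2:X^s\to X^{s-3}$ is analytic. Subtracting the formulas (8) for $Y_k$ and $Y$ gives
$$|Y_k(t)-Y(t)|_{s-3}\le o(1)+C\int_0^t|Y_k-Y|_{s-3}\,d\tau.$$
By Gronwall's inequality, $u_k\to u$ uniformly in $X^s$. This completes the proof of Theorem A. ∎

## 5. Paralinearization

From now on $u=(\zeta,\phi)$ and $\varepsilon=|u|_s$ is small. We write (1) as $u_t=\mathcal F(u)$, and put $\partial_v=v\cdot\nabla$.

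Let $Q_j$ be the projection onto the degrees $n$ with $2^j\le n+1<2^{j+1}$. For an operator $A$, define its block-tridiagonal part
$$T_A=\sum_{|i-j|\le1}Q_iAQ_j.$$
Functions are regarded as multiplication operators. Clearly $T_A^*=T_{A^*}$ and $T_{T_A}=T_A$.

If $A$ is bounded $H^{r+\alpha}\to H^r$ for one $r$, then $T_A$ is bounded for every $r$. We write $O_\alpha(\varepsilon)$ for an operator whose norms $H^{r+\alpha}\to H^r$ are at most $C\varepsilon$. Here $r$ ranges over an arbitrarily large bounded interval, fixed before $\varepsilon$.

**Theorem B.** *Let $s>3$ and put $w=\phi-T_b\zeta$.*

*(i) $D\phi=T_Dw-T_{\partial_v}\zeta+f_1$, with $\|f_1\|_{s+1/2}\le C\varepsilon^2$.*

*(ii) Let $q$ be the scalar function $W^{1/2}$. There are operators $p$ and $\gamma=\gamma^*$, depending only on $\zeta$, with*
$$T_p=p_0+O_{1/2}(\varepsilon),\qquad T_\gamma=\gamma_0+O_{3/2}(\varepsilon),$$
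*where $p_0$ and $\gamma_0$ are positive multipliers comparable to $(1+n)^{1/2}$ and $(1+n)^{3/2}$. The map $u\mapsto\mathbf u=(T_p\zeta,T_qw)$ is a local diffeomorphism $X^s\to H^s\times H^s$. It transforms (1) into the equivalent system*
$$\partial_t\mathbf u+T_{\partial_v}\mathbf u=\begin{pmatrix}0&T_\gamma\\-T_\gamma&0\end{pmatrix}\mathbf u+f_3,\qquad \|f_3\|_s\le C(\varepsilon^2+|\Pi u|_s).$$

Shao normalizes the volume, the centre of mass, the mean of $\phi$ and the momentum:
$$\int(\rho^3-1)=0,\qquad\int\rho^4x=0,\qquad\int\phi=0,\qquad\int_\Sigma\phi\,\nu=0.$$
These conditions give $|\Pi u|_s\le C\varepsilon^2$, so $f_3$ is then quadratic.

Theorem B differs from [S, Theorems 1.1 and 1.2] in the quantization: exact operators on $\mathbb S^2$ replace two-term symbols on $\mathrm{SU}(2)$.

We use the Clebsch–Gordan *triangle rule*. A rotation-equivariant multilinear map, applied to harmonics of degrees $n_1,\dots,n_k$ and $n$, produces only degrees $n'$ with $|n'-n|\le n_1+\dots+n_k$.

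**Lemma 5.** $|\mathcal F(u)-T_{\mathcal F'(u)}u|_s\le C\varepsilon^2$.

*Proof.* By Lemma 1, $\mathcal F=\sum_{k\ge1}P_k$, where $P_k$ comes from an equivariant $k$-linear map $(X^\sigma)^k\to X^{s-3}$ of norm at most $C^k$. The term $P_1$ preserves degrees, so it contributes nothing to the difference.

Fix $k\ge2$ and $j$. Write $u=l+h$, where $l$ contains the degrees with $n+1\le2^{j-1}/k$. Put $\tilde Q_j=\sum_{|i-j|\le1}Q_i$. Then $|\tilde Q_ju|_\sigma\le|h|_\sigma$, and the triangle rule gives
$$Q_jP_k(l)=0,\qquad Q_jP_k'(l)=Q_jP_k'(l)\tilde Q_j.$$
Also $\tilde Q_jh=\tilde Q_ju$. So by Taylor's formula, up to errors $O(k^2C^k\varepsilon^{k-2}|h|_\sigma^2)$ in $X^{s-3}$,
$$Q_jP_k(u)\approx Q_jP_k'(l)h=Q_jP_k'(l)\tilde Q_ju\approx Q_jP_k'(u)\tilde Q_ju=Q_jT_{P_k'(u)}u.$$

Passing from $X^{s-3}$ to $X^s$ costs a factor $C2^{3j}$. A degree $n$ occurs in $h=h_j$ only if $2^j<2k(n+1)$. Hence $\sum_j2^{3j}|h_j|_\sigma^2\le Ck^3\varepsilon^2$. Summing over $j$ and $k$ proves the lemma. ∎

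For $\theta\in\{1,\frac32\}$, a *$\theta$-symbol of order $\alpha$* is an equivariant map $u\mapsto A(u)\in\mathcal L(H^r,H^{r-\alpha})$, for some $r$, that is analytic near $0$ in $X^{s-\theta}$. Every $\frac32$-symbol is a $1$-symbol. Lemma 1, (F1) and (F3) give the following examples.

| Operator | $\theta$ | Order | Acts on $H^r$ for |
|---|---|---|---|
| $G$, $D$ | $3/2$ | $1$ | $-\frac12\le r\le\frac32$ |
| $L$ | $3/2$ | $2$ | $0\le r\le2$ |
| Laplace–Beltrami operator $\Delta_\Sigma$ | $3/2$ | $2$ | $1\le r\le2$ |
| $\rho^2$, $W$, $q$ | $3/2$ | $0$ | $-1\le r\le1$ |
| $b$ | $1$ | $0$ | $-1\le r\le1$ |
| $\partial_v$ | $1$ | $1$ | $0\le r\le2$ |

**Lemma 6.** *If $A$ and $B$ are composable $\theta$-symbols of orders $\alpha$ and $\alpha'$, then $T_AT_B-T_{AB}=O_{\alpha+\alpha'-\theta}(\varepsilon)$.*

*Proof.* Fix $j$. In the $k$-th term of the power series of $A$, replace $u$ by its part of degree at most $2^{j-2}/k$. This changes $A$ by at most
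$$\sum_{k\ge1}kC^k\varepsilon^k(k2^{2-j})^\theta\le C\varepsilon2^{-j\theta}.$$
Do the same for $B$. By the triangle rule, the modified operators shift degrees by at most $2^{j-2}$. For them, $(T_AT_B-T_{AB})Q_j=0$.

For the original operators, $(T_AT_B-T_{AB})Q_j$ therefore has $L^2$ operator norm at most $C\varepsilon2^{j(\alpha+\alpha'-\theta)}$. Its range lies in the blocks $i$ with $|i-j|\le2$, so the lemma follows by orthogonality. ∎

*Proof of Theorem B(i).* In the variables $(\zeta,\phi)$, formula (5) reads
$$\begin{aligned}\dot{\mathcal F}_1&=D(\dot\phi-b\dot\zeta)-\partial_v\dot\zeta+c_1\dot\zeta,\\ \dot{\mathcal F}_2&=b\dot{\mathcal F}_1-\partial_v(\dot\phi-b\dot\zeta)-L\rho^2\dot\zeta+c_2\dot\zeta,\end{aligned}$$
with $c_1,c_2=O(\varepsilon)$ in $L^\infty$. Apply Lemma 5, and split the products containing $b$ by Lemma 6 with $\theta=1$. All the operator errors are $O_0(\varepsilon)$. The first row gives (i). ∎

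The second row gives $\mathcal F_2=T_b\mathcal F_1-T_{\partial_v}w-T_{L\rho^2}\zeta$, up to $O(\varepsilon^2)$ in $H^s$.

Time derivatives of coefficients are computed from $u_t=\mathcal F(u)$, which is $O(\varepsilon)$ in $X^\sigma$. In particular $b_t$ is $O(\varepsilon)$ in $H^{\sigma-1}$. It therefore maps $H^1$ to $H^{1/2}$, and $T_{b_t}=O_{1/2}(\varepsilon)$. With $\mathcal D=\partial_t+T_{\partial_v}$, we obtain

$$\mathcal D\zeta=T_Dw+f_1,\qquad \mathcal Dw=-T_{L\rho^2}\zeta+f_2,\qquad |(f_1,f_2)|_s\le C\varepsilon^2. \tag{12}$$

## 6. Symmetrization

The geometric input is that the Dirichlet–Neumann map almost commutes with $\Delta_\Sigma$.

**Lemma 7.** $T_{G\Delta_\Sigma}-T_{G\Delta_\Sigma}^*=O_{3/2}(\varepsilon)$.

*Proof.* Let $f$ and $g$ have unit $L^2$ norm and degree less than $\ell$. Regard them as functions on $\Sigma$ and extend them harmonically to $\Omega$. It suffices to show that
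$$J:=\int_\Sigma(f_\nu\Delta_\Sigma g-g_\nu\Delta_\Sigma f)=O(\varepsilon\ell^{3/2}).$$

Write $\|\cdot\|$ for the $L^2(\Omega)$ norm and $d$ for the distance to $\Sigma$. By (4), $\|\nabla f\|\le C\ell^{1/2}$. The Neumann series of Lemma 1, taken in $H^2(\mathbb B)$, gives $\|\nabla^2f\|\le C\ell^{3/2}$. Caccioppoli's inequality gives $\|d\,\nabla^2f\|\le2\|\nabla f\|$. Hence $\|d^{1/2}\nabla^2f\|\le C\ell$. The same bounds hold for $g$.

Extend the normal by $V=\hat\nu\circ\Theta^{-1}$, and put $\Gamma=\nabla V+\nabla V^\top+(1-\operatorname{div}V)I$. This tensor vanishes for the unit ball, and $\Gamma\circ\Theta=O(\varepsilon)$ in $H^{s-1}(\mathbb B)\subset C^{1/2}$.

For harmonic $h\in C^1(\bar\Omega)$, apply the divergence theorem to $(V\cdot\nabla h)\nabla g+(V\cdot\nabla g)\nabla h-(\nabla h\cdot\nabla g)V$. This gives the Rellich identity
$$\int_\Sigma(h_\nu g_\nu+h\Delta_\Sigma g)=\int_\Omega(\Gamma-I)\nabla h\cdot\nabla g.$$
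Take $h=f^1$, the harmonic extension of $f_\nu$. By Green's formula, $\int_\Sigma f^1_\nu g_\nu$ and $\int_\Omega\nabla f^1\cdot\nabla g$ are symmetric in $f$ and $g$. Therefore
$$J=\int_\Omega(\Gamma\nabla f^1\cdot\nabla g-\Gamma\nabla g^1\cdot\nabla f).$$

The function $V\cdot\nabla f-f^1$ vanishes on $\Sigma$ and has Laplacian $\operatorname{div}(\Gamma\nabla f)$. So $\|\nabla f^1-(V\cdot\nabla)\nabla f\|\le C\|\nabla f\|$, and likewise for $g$. Thus
$$J=\sum_{i,k}\int_\Omega\Gamma_{ik}V\cdot Y_{ik}+O(\varepsilon\ell),\qquad Y_{ik}=\partial_kg\,\nabla\partial_if-\partial_if\,\nabla\partial_kg.$$
The fields $Y_{ik}$ are divergence free.

By (F2), choose $\vartheta_{ik}\circ\Theta\in H^s(\mathbb B)$, of norm $O(\varepsilon)$, with trace $0$ and radial derivative $\Gamma_{ik}\,\nu\cdot\partial_R\Theta$. On $\Sigma$ we then have $\vartheta_{ik}=0$ and $\nabla\vartheta_{ik}=\Gamma_{ik}V$. It follows that
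$$\int_\Omega\nabla\vartheta_{ik}\cdot Y_{ik}=0,\qquad |\Gamma_{ik}V-\nabla\vartheta_{ik}|\le C\varepsilon d^{1/2}.$$
Since $\int_\Omega d^{1/2}|Y_{ik}|\le C\ell^{3/2}$, the lemma follows. ∎

*Proof of Theorem B(ii).* Put $\Lambda=T_D+\Pi$ and $\mathcal H=T_{L\rho^2}+3\Pi$. These two operators and $T_q$ are small perturbations of positive elliptic multipliers, so they are invertible.

**Step 1: the operator $Z_1=T_q\mathcal H\Lambda T_q^{-1}$ is almost symmetric.** Direct differentiation gives
$$WM=\rho^{-2}\Big(I-\frac{\nabla\rho\otimes\nabla\rho}{\rho^2+|\nabla\rho|^2}\Big),$$
which is the inverse metric of $\Sigma$. So $\Delta_\Sigma=W^{-1}\operatorname{div}(W^2M\nabla\,\cdot)$, and
$$L\circ W=-\Delta_\Sigma+\tilde a,\qquad \tilde a=aW-\operatorname{div}(M\nabla W).$$
Here $\tilde a+2=O(\varepsilon)$ in $H^{\sigma-1}$, so $T_{\tilde a}=-2+O_{1/2}(\varepsilon)$.

By Lemma 6 with $\theta=\frac32$, modulo $O_{3/2}(\varepsilon)$,
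$$(T_q^2T_{L\rho^2}T_D)^*\equiv(T_WT_LT_G)^*=T_GT_LT_W\equiv-T_{G\Delta_\Sigma}-2T_G.$$
By Lemma 7, this is symmetric modulo $O_{3/2}(\varepsilon)$. The terms of $T_q^2\mathcal H\Lambda$ that contain $\Pi$ are within $O_0(\varepsilon)$ of their values at $u=0$, which are symmetric.

Since $Z_1=T_q^{-1}(T_q^2\mathcal H\Lambda)T_q^{-1}$, we conclude that
$$Z:=\tfrac12(Z_1+Z_1^*)=Z_1+O_{3/2}(\varepsilon).$$

**Step 2: commuting with $\mathcal D$.** Call an operator $A$ of order $\alpha$ *transported* if $[\mathcal D,A]=O_\alpha(\varepsilon)$. Products and inverses of transported operators are transported. So are adjoints, because $T_{\partial_v}^*=-T_{\partial_v}+O_0(\varepsilon)$.

Let $A$ be one of $q$, $D$, $L\rho^2$, and let $\alpha$ be its order. Lemma 6 gives
$$[\mathcal D,T_A]=T_{A_t}+T_{[\partial_v,A]}+O_\alpha(\varepsilon).$$
The first term is $O_\alpha(\varepsilon)$ because $A$ is analytic on $X^\sigma$.

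For the second term, polarize (7) and use $\partial_v^*=-\partial_v-\operatorname{div}v$. This shows that $[\partial_v,G]:H^{1/2}\to H^{-1/2}$ and $[\partial_v,L]:H^1\to H^{-1}$ have norm $O(\varepsilon)$. Also $\partial_vq$ and $\partial_v\rho^{\pm2}$ are $O(\varepsilon)$ in $H^{s-2}$. Hence $T_q$, $\Lambda$, $\mathcal H$ and $Z$ are transported.

**Step 3: the square root.** We have $Z=Z_0+O_3(\varepsilon)$, where $Z_0$ is a positive multiplier comparable to $(1+n)^3$. So $Z$ is positive and self-adjoint with domain $H^3$. Put $\gamma=Z^{1/2}$, $R_\lambda=(Z+\lambda)^{-1}$ and $R^0_\lambda=(Z_0+\lambda)^{-1}$.

The formula $Z^{1/2}=\frac1\pi\int_0^\infty\lambda^{-1/2}(1-\lambda R_\lambda)\,d\lambda$ gives
$$\gamma-Z_0^{1/2}=\frac1\pi\int_0^\infty\lambda^{1/2}R^0_\lambda(Z-Z_0)R_\lambda\,d\lambda,\qquad [\mathcal D,\gamma]=\frac1\pi\int_0^\infty\lambda^{1/2}R_\lambda[\mathcal D,Z]R_\lambda\,d\lambda.$$
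Expand $R_\lambda$ in a Neumann series around $R^0_\lambda$. Both integrands then take the form $\lambda^{1/2}R^0_\lambda B_\lambda R^0_\lambda$, with $B_\lambda=O_3(\varepsilon)$ uniformly in $\lambda$. Computing degree by degree,
$$\int_0^\infty\lambda^{1/2}\|R^0_\lambda f\|_r^2\,d\lambda\le C\|f\|_{r-3/4}^2.$$
By duality and Cauchy–Schwarz, both integrals are $O_{3/2}(\varepsilon)$. The same series shows that $\gamma$ is analytic in $Z$.

Thus $\gamma$ and $p=\gamma T_q\Lambda^{-1}$ are transported $\frac32$-symbols, of orders $\frac32$ and $\frac12$. By construction and Step 1,
$$p\Lambda=\gamma T_q,\qquad \gamma p=T_q\mathcal H+O_{1/2}(\varepsilon).$$

**Step 4: conclusion.** Lemma 6 and the identity $T_{T_A}=T_A$ now give
$$T_p\Lambda=T_\gamma T_q+O_0(\varepsilon),\qquad T_q\mathcal H=T_\gamma T_p+O_{1/2}(\varepsilon),\qquad[\mathcal D,T_p]=O_{1/2}(\varepsilon).$$
Apply $T_p$ and $T_q$ to the two equations (12). This gives the stated system. The terms with $\Pi$ in $\Lambda$ and $\mathcal H$ account for $|\Pi u|_s$ in the bound on $f_3$.

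Finally, $u\mapsto\mathbf u$ is analytic from $X^r$ to $H^r\times H^r$ for $r=s$ and $r=\sigma$. Its derivative at $0$ is the isomorphism $\operatorname{diag}(p_0,1)$. It is therefore a local diffeomorphism at both levels, and the two systems are equivalent. ∎

## References

[ABZ] T. Alazard, N. Burq, C. Zuily, *On the water-wave equations with surface tension*, Duke Math. J. 158 (2011).

[AM] T. Alazard, G. Métivier, *Paralinearization of the Dirichlet to Neumann operator, and regularity of three-dimensional water waves*, Comm. Partial Differential Equations 34 (2009).

[BG] K. Beyer, M. Günther, *On the Cauchy problem for a capillary drop. Part I: irrotational motion*, Math. Methods Appl. Sci. 21 (1998).

[BJL1] P. Baldi, V. Julin, D. A. La Manna, *Liquid drop with capillarity and rotating traveling waves*, arXiv:2408.02333.

[BJL2] P. Baldi, V. Julin, D. A. La Manna, *On the Dirichlet-Neumann operator for nearly spherical domains*, arXiv:2603.27865.

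[CS] D. Coutand, S. Shkoller, *Well-posedness of the free-surface incompressible Euler equations with or without surface tension*, J. Amer. Math. Soc. 20 (2007).

[HKM] T. Hughes, T. Kato, J. Marsden, *Well-posed quasi-linear second-order hyperbolic systems with applications to nonlinear elastodynamics and general relativity*, Arch. Rational Mech. Anal. 63 (1977).

[K] T. Kato, *Quasi-linear equations of evolution, with applications to partial differential equations*, Lecture Notes in Math. 448, Springer, 1975.

[L] D. Lannes, *Well-posedness of the water-waves equations*, J. Amer. Math. Soc. 18 (2005).

[LM] J.-L. Lions, E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications I*, Springer, 1972.

[P] A. Pazy, *Semigroups of Linear Operators and Applications to Partial Differential Equations*, Springer, 1983.

[RS] T. Runst, W. Sickel, *Sobolev Spaces of Fractional Order, Nemytskij Operators, and Nonlinear Partial Differential Equations*, de Gruyter, 1996.

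[S] C. Shao, *On the Cauchy problem of spherical capillary water waves*, Forum Math. 38 (2026); arXiv:2310.07113. Theorem numbers refer to the arXiv version.

[SZ] J. Shatah, C. Zeng, *Invariant manifolds for capillary waves and a class of quasilinear PDEs*, arXiv:2602.17844.
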